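\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathpartir}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pg}[Thm]{}

\newcommand{\Id}{\mathsf{Id}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\node}{\mathsf{sup}}
\newcommand{\ty}{\ \mathsf{type}}
\newcommand{\CIC}{\mathbf{CIC}}
\newcommand{\MLs}{\mathbf{ML}_{\mathsf{small}}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\begin{document}
\title[On the size of identity types]{On the size of identity types\\ in the calculus of inductive constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

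\begin{abstract}
The calculus of inductive constructions places the identity types of every type, however large, in its lowest, impredicative, universe, and yet allows them to be eliminated into any type. The groupoid model, which shows that uniqueness of identity proofs is underivable in Martin-L\"of type theory, does not validate this rule. We construct a model which does, and deduce that uniqueness of identity proofs is underivable in the calculus of inductive constructions with a full cumulative hierarchy of universes. In fact, one may consistently add function extensionality and univalence for the lowest universe. We also show that this is as far as one can go: univalence for any higher universe is refutable, by an argument which makes no use of impredicativity.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is equality in the calculus of inductive constructions~\cite{PM}, the type theory underlying the proof assistant Rocq, formerly Coq. Equality is introduced there as an inductive family with one constructor, and it obeys the same rules as the identity types of Martin-L\"of type theory, with one exception. In Martin-L\"of type theory, the identity types of $A$ are as large as $A$ is. In the calculus of inductive constructions they belong to the impredicative universe $\mathsf{Prop}$, whatever the size of $A$; and by \emph{singleton elimination} they can still be eliminated into arbitrary types. We express this by saying that identity types are \emph{small}. Two questions whose answers are well known for Martin-L\"of type theory have to be asked again when identity types are small.

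The first is whether one can derive \emph{uniqueness of identity proofs} (UIP), or equivalently Streicher's axiom~K. The negative answer is usually credited to Hofmann and Streicher~\cite{HS}. But their theorem concerns the predicative theory, and their groupoid model does not have small identity types. If these are small and UIP fails, then some member of $\mathsf{Prop}$ has two distinct elements; so we need a proof-relevant impredicative universe, which classical sets cannot supply~\cite{Rey}. Realizability can, and van den Berg~\cite{vdB}, Uemura~\cite{Uem}, Speight~\cite{Spe} and Agwu~\cite{Agw} have used it to obtain impredicative universes in models without UIP. These works do not, however, make identity types small throughout a hierarchy of universes, and we know of no earlier model without UIP that does. The difficulty lies in the higher universes. If their identifications are taken, as usual, to be isomorphisms or equivalences, then their identity types include the automorphism groups of large types.

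The second question is whether the univalence axiom is consistent. Herbelin and Spiwack~\cite{HSp} point out that small identity types bring univalence into conflict with proof irrelevance and with program extraction, and libraries of univalent mathematics turn off the offending rule with the option \texttt{indices-matter}~\cite[Section~6]{Lib}. Neither proof irrelevance nor extraction is part of the logic, though, so this does not tell us whether univalence alone leads to a contradiction.

We answer both questions, for the formulation of the calculus given in Section~\ref{sec:theory}. Our first result, Theorem~\ref{thm:no}, is that univalence is refutable for every universe other than the lowest. The closest earlier result is that of Bezem, Coquand, Dybjer and Escard\'o~\cite{BCDE}, who use free groups to construct a group with no copy in a given universe. The same phenomenon is at work here, but we obtain the automorphisms we need from nuclei, and we assume neither truncations, nor $\mathsf W$-types, nor univalence of any other universe.

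Our second and main result, Theorem~\ref{thm:yes}, is that univalence for the lowest universe is consistent, so that UIP is underivable. In view of the first result, the higher universes must be interpreted in a non-standard way. We work with groupoids whose hom-sets are modest in the sense of realizability, and we take a higher universe to be, in essence, the disjoint union of the bases of \emph{all} families of the appropriate size. Each type then has a great many unrelated names, and each name has only a few automorphisms.

\section{The calculus of inductive constructions}\label{sec:theory}

\begin{pg}
We use fully annotated syntax with a typed judgemental equality $\equiv$, so that our theories can be interpreted in any category with families having the corresponding structure~\cite{Hof}. Annotations and ambient contexts are left out of the notation.

The weaker of our two theories, $\MLs$, has a cumulative hierarchy of universes $\U_0 : \U_1 : \U_2 : \cdots$. Each is closed under dependent products and dependent sums, which satisfy the $\beta$- and $\eta$-rules. The types $\mathsf 0$, $\mathsf 1$, $\mathsf 2$ and $\mathbb N$ lie in $\U_0$ and eliminate into all types. Identity types have the usual constructor $\mathsf{refl}$, the usual eliminator $J$ into all types and the usual computation rule, together with
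\begin{mathpar}
\inferrule*[right=$\Id$-small.]{A \ty \\ a, b : A}{\Id_A(a,b) : \U_0}
\end{mathpar}
\end{pg}

\begin{pg}\label{pg:cic}
The stronger theory, $\CIC$, extends $\MLs$ in three ways. Firstly, its lowest universe is impredicative:
\begin{mathpar}
\inferrule*[right=$\Pi$-small.]{A \ty \\ x : A \vdash B(x) : \U_0}{\Pi x : A.\, B(x) : \U_0}
\end{mathpar}

Secondly, it has inductive families, which we take in the general form of \emph{tree types}~\cite{PS}. Suppose given a type $I$ of indices; a type $A(i)$ of constructors for each $i : I$; a type $B(i,a)$ of argument places for each $a : A(i)$; and an index $r(i,a,b) : I$ for each $b : B(i,a)$. Then there is a family $T(i)$ with rules
\begin{mathpar}
\inferrule*[right=$T$-intro]{i : I \\ a : A(i) \\ f : \Pi b : B(i,a).\, T(r(i,a,b))}{\node(a,f) : T(i)}

\inferrule*[right=$T$-elim]{i : I,\ w : T(i) \vdash C(i,w) \ty \\\\
i,\ a,\ f,\ g : \Pi b.\, C(r(i,a,b), fb) \vdash d(i,a,f,g) : C(i,\node(a,f))}
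{i : I,\ w : T(i) \vdash \mathsf{rec}_d(i,w) : C(i,w)}
\end{mathpar}
and the computation rule
\[
\mathsf{rec}_d(i,\node(a,f)) \equiv d\big(i,a,f,\lambda b.\,\mathsf{rec}_d(r(i,a,b),fb)\big).
\]
We have $T(i) : \U_n$ if $A$ and $B$ take values in $\U_n$, and $T(i) : \U_0$ as soon as $A$ takes values in $\U_0$. The latter case includes accessibility predicates. As in Rocq, no condition is placed on the size of $I$.

Thirdly, the same data determine a \emph{weak tree type} $T^w(i)$. This lies in $\U_0$ with no size conditions at all, and has the same rules as $T$ except that $C$ must take values in $\U_0$. It accounts for inductive propositions such as existential quantification.
\end{pg}

\begin{pg}
Rocq has two sorts at the bottom of its hierarchy, $\mathsf{Prop}$ and $\mathsf{Set}$. In $\CIC$ the universe $\U_0$ does the work of both, which can only strengthen a consistency result. Our inconsistency result will use nothing about $\U_0$ beyond $\U_0 : \U_1$, cumulativity and $\Id$-\textsc{small}, so that there one may read $\U_0$ as $\mathsf{Prop}$.

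We follow~\cite{Book} for the basic theory of identity types. A type is a \emph{subsingleton} if any two of its elements are propositionally equal, and UIP says that all identity types are subsingletons. An \emph{equivalence} is a map with a left and a right inverse up to pointwise propositional equality. The universe $\U_n$ is \emph{univalent} if, for all $X, Y : \U_n$, the canonical map from $\Id_{\U_n}(X,Y)$ to the type of equivalences $X \simeq Y$ is an equivalence.
\end{pg}

\section{Small identity types refute univalence for the higher universes}

\begin{pg}
In this section we reason informally inside $\MLs$, writing $a = b$ for $\Id_A(a,b)$. Our aim is the following.
\end{pg}

\begin{Thm}\label{thm:no}
For each $n \geqslant 1$, the theory $\MLs$ proves that $\U_n$ is not univalent.
\end{Thm}

Fix $n \geqslant 1$, write $\U$ for $\U_n$, and assume for the rest of the section that $\U$ is univalent. Then function extensionality holds for types in $\U$~\cite[Section~4.9]{Book}, and logically equivalent subsingletons in $\U$ are equal. We will show that $\U$ has power sets, that each of these is a retract of a type in $\U_0$, and that this is absurd.

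\begin{Prop}\label{prop:omega}
The type $\Omega^+$ of subsingletons in $\U$ is equivalent to a type $\Omega : \U$.
\end{Prop}

\begin{proof}
Define $s : \Omega^+ \to \U_0$ by $s(P) \defeq \Id_\U(P,\mathsf 1)$, and let $t : \U_0 \to \Omega^+$ send $Y$ to the subsingleton ``$Y$ is contractible''. By univalence $s(P) \simeq (P \simeq \mathsf 1) \simeq P$, so that $t(s(P)) = P$. Thus $\Omega^+$ is a retract of the type $\U_0 : \U$.

It follows, as observed in~\cite{dJE}, that $\Omega^+$ has a copy in $\U$. Indeed, Shulman~\cite[Lemma~3.6 and Theorem~5.3]{Shu} proves from function extensionality that if $e : X \to X$ is homotopic to a composite $s \circ t$ with $t \circ s$ homotopic to the identity, then $e$ has another such splitting $(s',t')$ through the type
\[
\Sigma x : \mathbb N \to X.\ \Pi k : \mathbb N.\ e(x_{k+1}) = x_k .
\]
Let $\Omega$ be this type for $X \defeq \U_0$ and $e \defeq s \circ t$. It lies in $\U$, and the maps $t' \circ s$ and $t \circ s'$ are mutually inverse.
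\end{proof}

\begin{pg}
From now on we do not distinguish between elements of $\Omega$ and subsingletons in $\U$. These are closed under implication, conjunction and universal quantification over types in $\U$, including $\Omega$ itself. So we may give the usual second-order definitions of $\vee$ and $\exists$, and reason as in intuitionistic higher-order logic. We use the notation of subsets for elements of $X \to \Omega$.

A \emph{nucleus} is a map $j : \Omega \to \Omega$ such that $Q \to jQ$ and $(Q \to jR) \to (jQ \to jR)$ for all $Q$ and $R$. Nuclei are monotone; they form a type $N : \U$; and two of them are equal if they are pointwise logically equivalent. The identity map $\mathsf{id}$ is a nucleus, as is the constant map $\top$ with value $\mathsf 1$. Given $P : \Omega$ and $j, k : N$, we put
\[
\mix_P(j,k)(Q) \defeq (P \to jQ) \wedge k(Q \vee P).
\]
In the language of locales~\cite[Chapter~II]{Joh}, this agrees with $j$ on the open sublocale determined by $P$, and with $k$ on its closed complement. It allows us to exchange $j$ and $k$ ``where $P$ fails'' without deciding $P$.
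\end{pg}

\begin{Prop}\label{prop:mix}
For each $P : \Omega$, the assignment $(j,k) \mapsto (\mix_P(j,k), \mix_P(k,j))$ is an involution of $N \times N$. Moreover $\mix_P(\top,\mathsf{id})(\mathsf 0) = P$.
\end{Prop}

\begin{proof}
Write $m \defeq \mix_P(j,k)$ and $m' \defeq \mix_P(k,j)$. Clearly $Q \to mQ$. Suppose that $Q \to mR$ and $mQ$. If $P$ holds, then we have $jQ$ and $Q \to jR$, whence $jR$. Also, each of $Q$ and $P$ implies $k(R \vee P)$, so from $k(Q \vee P)$ we obtain $k(R \vee P)$. Thus $mR$ holds, and $m$ is a nucleus; likewise $m'$. Next,
\[
\mix_P(m,m')(Q) = \big(P \to (P \to jQ) \wedge k(Q \vee P)\big) \wedge \big(P \to k(Q \vee P)\big) \wedge j(Q \vee P).
\]
Since $P$ implies $k(Q \vee P)$, this reduces to $(P \to jQ) \wedge j(Q \vee P)$. The latter follows from $jQ$ by monotonicity. Conversely, its first conjunct gives $Q \vee P \to jQ$, and its second then gives $jQ$. So $\mix_P(m,m') = j$, and symmetrically $\mix_P(m',m) = k$. Finally, $\mix_P(\top,\mathsf{id})(\mathsf 0) = (P \to \mathsf 1) \wedge (\mathsf 0 \vee P) = P$.
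\end{proof}

\begin{Prop}\label{prop:retract}
For each $X : \U$ there are a type $L : \U_0$ and maps $c : (X \to \Omega) \to L$ and $d : L \to (X \to \Omega)$ such that $d(c(S)) = S$ for all $S$.
\end{Prop}

\begin{proof}
Let $Z \defeq X \times N \times N$ and $L \defeq \Id_\U(Z,Z)$, which lies in $\U_0$ by $\Id$-\textsc{small}. For $S : X \to \Omega$, the map
\[
\sigma_S(x,j,k) \defeq \big(x,\ \mix_{Sx}(j,k),\ \mix_{Sx}(k,j)\big)
\]
is an involution of $Z$ by Proposition~\ref{prop:mix}. Univalence provides $c(S) : L$, transport along which is $\sigma_S$. Given $p : L$ and $x : X$, we define $d(p)(x)$ by transporting $(x,\top,\mathsf{id})$ along $p$ and evaluating the second component of the result at $\mathsf 0$. Then $d(c(S))(x) = \mix_{Sx}(\top,\mathsf{id})(\mathsf 0) = Sx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
What remains is a form of the Burali-Forti argument (cf.~\cite{Coq}). Given $R : Y \to Y \to \Omega$, call $y'$ a \emph{predecessor} of $y$ if $R\,y'y$. A subset of $Y$ is \emph{progressive} if it contains each element all of whose predecessors it contains, and an element is \emph{accessible} if it lies in every progressive subset. The accessible elements themselves form a progressive subset. Let
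\[
X \defeq \Sigma Y : \U_0.\ (Y \to Y \to \Omega) \times Y,
\]
and for $h = (Y,R,y)$ in $X$, define a subset of $X$ by
\[
{\downarrow}h \defeq \{\, g \mid \exists y'.\ R\,y'y \wedge g = (Y,R,y') \,\}.
\]
Take $L$, $c$ and $d$ as in Proposition~\ref{prop:retract}, and define a relation on $L$ by
\[
l' < l \quad \defeq \quad \exists h \in d(l).\ d(l') \subseteq {\downarrow}h .
\]

We claim that if $y$ is accessible for $R$, then every $l$ with $d(l) \subseteq {\downarrow}(Y,R,y)$ is accessible for $<$. It is enough to see that this property of $y$ is progressive. So suppose that the predecessors of $y$ have it, that $d(l) \subseteq {\downarrow}(Y,R,y)$, and that $l' < l$. Then $d(l') \subseteq {\downarrow}h$ for some $h \in d(l)$, and $h = (Y,R,y')$ for some predecessor $y'$ of $y$. Hence $l'$ is accessible; and as $l'$ was arbitrary, so is $l$.

Now let $l_0 \defeq c(\{(Y,R,y) \mid y \text{ is accessible for } R\})$. By the claim, every predecessor of $l_0$ is accessible, and so $l_0$ is too. Since $L : \U_0$, we may define $f : L \to L$ by $f(l) \defeq c({\downarrow}(L,<,l))$. Then $f(l_0) < l_0$, with witness $h \defeq (L,<,l_0)$. Moreover $l' < l$ implies $f(l') < f(l)$, with witness $h \defeq (L,<,l')$. It follows that $\{l \mid \neg(f(l) < l)\}$ is progressive: for if $f(l) < l$, then $f(l)$ is a predecessor of $l$ with $f(f(l)) < f(l)$. This subset therefore contains $l_0$, a contradiction.
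\end{proof}

Since any two families satisfying the rules for identity types are equivalent, one cannot escape the theorem by stating univalence with a second, large, identity type. It suffices that a small one is present.

\section{Small identity types do not entail uniqueness of identity proofs}

\begin{pg}
We now turn to the full theory $\CIC$. Our metatheory is ZFC with inaccessible cardinals $\kappa_1 < \kappa_2 < \dots < \kappa_\omega$, and we write $\mathcal V_n$ for the set of all sets of rank less than $\kappa_n$.
\end{pg}

\begin{Thm}\label{thm:yes}
The theory $\CIC$ remains consistent when extended by function extensionality and the univalence of $\U_0$. In particular UIP is not derivable in $\CIC$, even from function extensionality.
\end{Thm}

The second assertion follows from the first, because univalence turns the non-trivial permutation of $\mathsf 2$ into an element of $\Id_{\U_0}(\mathsf 2,\mathsf 2)$ which is provably different from $\mathsf{refl}$. For the first we construct a model. We begin with the groupoid model over assemblies; we then build a universe in it; and we obtain the model we want by taking types to be maps into this universe. The two kinds of tree type are postponed to Section~\ref{sec:trees}.

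\begin{pg}
Let $\Lambda$ be the set of closed untyped $\lambda$-terms modulo $\beta$-conversion, coded as a set of natural numbers. It has pairing, numerals, primitive recursion and fixed points, and its application is total. An \emph{assembly} is a set each of whose elements is assigned a non-empty subset of $\Lambda$, its \emph{realizers}. It is \emph{modest} if distinct elements have no realizer in common. A function, possibly dependent and of several arguments, is \emph{tracked} if some element of $\Lambda$ takes realizers of the arguments to a realizer of the value. Assemblies form a model of extensional type theory with $\Pi$, $\Sigma$, finite types and $\mathbb N$, in which the elements of a $\Pi$-type are the tracked functions, realized by their trackers; see~\cite{Hof,Luo}.

From now on, a \emph{groupoid} $G$ has an assembly of objects and assemblies $G(x,y)$ of arrows, and its identities, composition and inverses are tracked. A \emph{code} for $G$ is a triple of trackers for these operations. Whenever an operation takes an arrow as an argument, it also takes the source and target. \emph{Functors} and \emph{natural transformations} are required to be tracked. Full subgroupoids inherit their realizers, so a code for $G$ is also a code for each of them. This applies in particular to the connected component $[x]$ of an object $x$.

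A \emph{family} $A$ over a groupoid $\Gamma$ consists of groupoids $A(\gamma)$ and isomorphisms $A(p) \colon A(\gamma) \to A(\gamma')$, strictly functorial in $p \colon \gamma \to \gamma'$, such that a code for $A(\gamma)$ and trackers for $A(p)$ can be computed from realizers of $\gamma$, $\gamma'$ and $p$. A \emph{section} of $A$ is a tracked, functorial choice of objects $s(\gamma) \in A(\gamma)$ and arrows $s(p) \colon A(p)(s(\gamma)) \to s(\gamma')$. We write $\Gamma.A$ for the Grothendieck construction of $A$. A \emph{map of families} consists of functors between the fibres which commute strictly with the $A(p)$ and are tracked uniformly in $\gamma$.
\end{pg}

\begin{pg}\label{pg:hs}
Hofmann and Streicher~\cite{HS} show that groupoids, families and sections form a category with families having the following type formers, all strictly stable under substitution.
\begin{itemize}
\item The fibre of $\Sigma(A,B)$ at $\gamma$ is $A(\gamma).B(\gamma,-)$.
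\item The fibre of $\Pi(A,B)$ at $\gamma$ is the groupoid of sections of $B(\gamma,-)$ and natural transformations between them.
\item The fibre of $\Id_A$ at $(\gamma,x,y)$ is the discrete groupoid on $A(\gamma)(x,y)$. Transport along an arrow is given by its action on the family in question.
\item The types $\mathsf 0$, $\mathsf 1$, $\mathsf 2$ and $\mathbb N$ are discrete groupoids.
\end{itemize}
The $\eta$-rules for $\Pi$ and $\Sigma$ hold. So does function extensionality, since a pointwise identification of two sections is precisely a natural transformation.

Their construction consists of explicit definitions and equational verifications in extensional type theory, and so applies to groupoids in our sense; compare~\cite{Agw}. We call the result $\mathcal G$. For the same reason its operations are \emph{uniform}: codes and trackers for the output are obtained from those for the input by fixed elements of $\Lambda$.

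We call a groupoid \emph{locally modest} if each assembly $G(x,y)$ is modest, and \emph{tiny} if it has only identity arrows and its assembly of objects is modest. Tiny groupoids are locally modest. Both properties are invariant under isomorphism, since an assembly with a tracked injection into a modest one is modest. A family has one of these properties when all its fibres do.
\end{pg}

\begin{Prop}\label{prop:closure}
Let $A$ be a family over $\Gamma$, and $B$ a family over $\Gamma.A$.
\begin{enumerate}
\item If $\Gamma$ and $A$ are locally modest, then so is $\Gamma.A$.
\item If $A$ and $B$ are both locally modest, or both tiny, then so is $\Sigma(A,B)$.
\item If $B$ is locally modest, or tiny, then so is $\Pi(A,B)$, whatever $A$ may be.
\item If $A$ is locally modest, then $\Id_A$ is tiny.
\end{enumerate}
\end{Prop}

\begin{proof}
If parallel arrows $(p,q)$ and $(p',q')$ of $\Gamma.A$ share a realizer, then $p = p'$; so $q$ and $q'$ are parallel, and hence equal. This proves (1) and the first case of (2). In the second case all arrows are identities, and we apply the same argument to objects. For (3), note that a tracked function with values in modest assemblies is determined by any of its trackers, because every argument has a realizer. Applied to natural transformations, this gives local modesty. If $B$ is tiny, then a section is determined by its values on objects and every natural transformation is an identity, so the same remark gives tininess. Finally, (4) holds by definition.
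\end{proof}

\begin{pg}
We now define the universe. Call a tiny groupoid \emph{canonical} if each of its objects is equal to its own set of realizers, and each of its arrows is the empty set. Every tiny groupoid $X$ has a canonical copy $\bar X$, obtained by renaming its objects and arrows and leaving all realizers unchanged. The canonical tiny groupoids form a set which belongs to $\mathcal V_1$.

The groupoid $\UU$ has objects of two kinds:
\begin{enumerate}
\item[(i)] the canonical tiny groupoids;
\item[(ii)] the triples $(G,A,x)$, where $G$ is a locally modest groupoid, $A$ is a locally modest family over $G$, the pair $(G,A)$ belongs to $\mathcal V_\omega$, and $x$ is an object of $G$.
\end{enumerate}
The arrows between objects of the first kind are the isomorphisms of groupoids. The arrows $(G,A,x) \to (G,A,y)$ are the arrows $x \to y$ of $G$. There are no other arrows. We put $\El(X) \defeq X$ and $\El(G,A,x) \defeq A(x)$, with the evident action on arrows.

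A realizer for an object $u$ is a pair whose first component is a code for $\El(u)$. If $u = (G,A,x)$, its second component must be a pair of a code for $G$ and a realizer of $x$. A realizer for an arrow $p$ is a pair whose first component consists of trackers for $\El(p)$ and its inverse. If $p$ is an arrow of some $G$, its second component must realize it in $G$. For objects and arrows of the first kind, the second component is arbitrary.

Let $\UU_0$ be the full subgroupoid on the objects of the first kind. For $1 \leqslant n \leqslant \omega$, let $\UU_n$ be the full subgroupoid on these together with the triples for which $(G,A) \in \mathcal V_n$. Each $\UU_n$ is a union of components of $\UU = \UU_\omega$, and $\UU_n \in \mathcal V_{n+1}$ for finite $n$.
\end{pg}

\begin{Prop}
$\UU$ is a locally modest groupoid, and $\El$ is a locally modest family over it.
\end{Prop}

\begin{proof}
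We track the groupoid operations one component at a time. On first components we form identity trackers, compose trackers, or exchange them. On second components we apply the code for $G$ found in the realizer of the source object. For objects of the first kind this computation is meaningless; but it has a value, because application is total, and any value will do. Thus one tracker serves for both kinds, and we never need to tell them apart. The first components of realizers are exactly what is required for $\El$ to be a family, and its fibres are locally modest by definition.

Suppose that two parallel arrows share a realizer. If they are of the first kind, they are functors into a tiny groupoid with a common tracker, and so are equal. If they are of the second kind, they are equal because $G$ is locally modest.
\end{proof}

Say that an object $x$ of a groupoid is \emph{$n$-bounded} if $[x] \in \mathcal V_n$. For $n \geqslant 1$, every object of $\UU_n$ is $n$-bounded. The next result is what makes $\UU$ closed under the type formers.

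\begin{Prop}\label{prop:classify}
Let $\Gamma$ be a locally modest groupoid whose objects are $\omega$-bounded, and let $A$ be a locally modest family over $\Gamma$ with fibres in $\mathcal V_\omega$. Then there are a functor $\chi_A \colon \Gamma \to \UU$ and an isomorphism of families $A \cong \chi_A^*\El$, such that:
\begin{enumerate}
\item if $A(\gamma)$ is tiny, then $\chi_A(\gamma) \in \UU_0$;
\item if $\gamma$ is $n$-bounded and all fibres of $A$ over $[\gamma]$ lie in $\mathcal V_n$, then $\chi_A(\gamma) \in \UU_n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Whether $A(\gamma)$ is tiny depends only on $[\gamma]$. So we may define
\[
\chi_A(\gamma) \defeq
\begin{cases}
\overline{A(\gamma)} & \text{if $A(\gamma)$ is tiny;}\\
\big([\gamma],\, A|_{[\gamma]},\, \gamma\big) & \text{otherwise,}
\end{cases}
\]
sending an arrow $p$ to the renamed copy of $A(p)$ in the first case, and to $p$ itself in the second. Under the hypotheses of (2), the pair $([\gamma], A|_{[\gamma]})$ lies in $\mathcal V_n$ by regularity of $\kappa_n$. Taking $n = \omega$ shows that $\chi_A$ is well defined, and (1) and (2) follow.

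To track $\chi_A$, fix a code $c$ for $\Gamma$, and recall that it is a code for every component. Given a realizer $m$ of $\gamma$, we compute a code $c'$ for $A(\gamma)$ and return $\langle c', \langle c, m\rangle\rangle$. Given a realizer $m$ of $p$, we compute trackers $t$ for $A(p)$ and $A(p^{-1})$ and return $\langle t, m\rangle$. These are correct in both cases, since renaming does not alter realizers. For the same reason, the fibrewise isomorphism $A(\gamma) \cong \El(\chi_A(\gamma))$, which is either a renaming or an identity, is uniformly tracked in both directions. It commutes with the action of arrows by construction.
\end{proof}

\begin{pg}
For a groupoid $X$, let $\Fam(X)$ be the groupoid $\UU.\Pi(\El,X)$, in which $X$ is regarded as a constant family. Its objects are pairs $(a,b)$ of an object $a \in \UU$ and a functor $b \colon \El(a) \to X$. By the rules for $\Pi$ in $\mathcal G$, functors $\Gamma \to \Fam(X)$ correspond, naturally in $\Gamma$, to pairs of functors $a \colon \Gamma \to \UU$ and $b \colon \Gamma.a^*\El \to X$. If $X$ is locally modest then so is $\Fam(X)$, by Proposition~\ref{prop:closure}.
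\end{pg}

\begin{Prop}\label{prop:bounded}
Let $1 \leqslant n \leqslant \omega$. If $a \in \UU_n$ and every $b(x)$ is $n$-bounded in $X$, then $(a,b)$ is $n$-bounded in $\Fam(X)$.
\end{Prop}

\begin{proof}
Let $Y$ be the union of the components $[b(x)]$. Since $\El(a) \in \mathcal V_n$ and $\kappa_n$ is regular, $Y \in \mathcal V_n$. An arrow $(a,b) \to (a',b')$ consists of an arrow $p \colon a \to a'$ and a natural isomorphism $b \circ \El(p)^{-1} \cong b'$; so $a' \in [a]$, and $b'$ takes values in $Y$. The component of $(a,b)$ is therefore contained in $[a].\Pi(\El,Y)$, which lies in $\mathcal V_n$ because $\kappa_n$ is inaccessible.
\end{proof}

\begin{pg}\label{pg:model}
We can now define our model $\mathcal M$, by Voevodsky's method of universes~\cite{KL}. (The triples $(G,A,x)$ resemble the local universes of Lumsdaine and Warren~\cite{LW}; here they are collected into a single groupoid, and one is chosen for each connected component.) The contexts of $\mathcal M$ are groupoids. A type in context $\Gamma$ is a functor $a \colon \Gamma \to \UU$; its terms are the sections of $a^*\El$; and the extended context is $\Gamma.a^*\El$. Substitution in types is composition of functors.

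We interpret $\U_n$ by the constant functor at the object $(1,\UU_n,\ast)$ of $\UU_{n+1}$, where $1$ is the terminal groupoid. Its terms are the functors $\Gamma \to \UU_n$, that is, the types which take values in $\UU_n$. Cumulativity is thus literal inclusion.

Over $\Fam(\UU)$ we have the two families whose fibres at $(a,b)$ are the product and the sum of $b^*\El$ over $\El(a)$. By Propositions~\ref{prop:closure} and~\ref{prop:bounded} they satisfy the hypotheses of Proposition~\ref{prop:classify}, and we obtain functors $\pi, \sigma \colon \Fam(\UU) \to \UU$. The family $\Id_{\El}$ over $\UU.\El.\El$ also satisfies them, as the component of $(a,x,y)$ lies in $[a].\El.\El$; and we obtain a functor $\iota \colon \UU.\El.\El \to \UU$. We define the product, sum and identity types of $\mathcal M$ by composing with $\pi$, $\sigma$ and $\iota$. The types $\mathsf 0$, $\mathsf 1$, $\mathsf 2$ and $\mathbb N$ are the canonical copies of those of $\mathcal G$.

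These operations are strictly stable under substitution, and do not depend on which universe the arguments are regarded as lying in. In each case the resulting family is isomorphic to the one given by the corresponding operation of $\mathcal G$. The isomorphism is pulled back from a single generic one, and so is itself stable under substitution. We may therefore carry the constructors and eliminators of $\mathcal G$ across it, and all their equations are preserved.
\end{pg}

\begin{Prop}\label{prop:model}
$\mathcal M$ is a model of $\MLs$ which validates $\Pi$-\textup{\textsc{small}} and function extensionality, and in which $\mathsf 0$ has no closed term.
\end{Prop}

\begin{proof}
Only the size rules remain to be checked. Let $n \geqslant 1$, and suppose that $a$ and all values of $b$ lie in $\UU_n$. Then $(a,b)$ is $n$-bounded by Proposition~\ref{prop:bounded}. Since $\UU_n$ is a union of components, every $(a',b')$ connected to $(a,b)$ satisfies the same hypothesis, so its product and sum lie in $\mathcal V_n$. By Proposition~\ref{prop:classify}(2), both $\pi(a,b)$ and $\sigma(a,b)$ lie in $\UU_n$.

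For the lowest universe we combine Propositions~\ref{prop:closure} and~\ref{prop:classify}(1). If $b$ takes values in $\UU_0$ then $\pi(a,b) \in \UU_0$, which is $\Pi$-\textsc{small}. If also $a \in \UU_0$ then $\sigma(a,b) \in \UU_0$. And since $\El$ is locally modest, $\iota$ takes all its values in $\UU_0$, which is $\Id$-\textsc{small}. The last two assertions are inherited from $\mathcal G$.
\end{proof}

\begin{Prop}\label{prop:ua}
In $\mathcal M$, the following rule is valid, and $\U_0$ is univalent.
\begin{mathpar}
\inferrule*[right=$\U_0$-reflection]{X : \U_0 \\ s, t : X \\ p : \Id_X(s,t)}{s \equiv t \\ p \equiv \mathsf{refl}}
\end{mathpar}
\end{Prop}

\begin{proof}
For the rule, each $p(\gamma)$ is an arrow $s(\gamma) \to t(\gamma)$ in a tiny groupoid, and hence an identity. Sections of a tiny family are determined by their values on objects, so both equations follow.

For univalence, we compute in the context $X, Y : \U_0$, suppressing the isomorphisms of \S\ref{pg:model}. The fibre of $\Id_{\U_0}(X,Y)$ is the discrete groupoid of isomorphisms $X \to Y$. The fibre of $X \simeq Y$ is tiny. Its objects consist of functors $f \colon X \to Y$ and $g, g' \colon Y \to X$, together with natural transformations $gf \cong 1$ and $fg' \cong 1$. These transformations must be identities; so $g = g' = f^{-1}$, and the whole object is determined by the isomorphism $f$. The canonical map sends $p$ to the object with $f = \El(p) = p$, and is thus bijective on each fibre. Its inverse commutes with the action of arrows because it does itself. The inverse is uniformly tracked, because trackers for $f$ and $g$ furnish a realizer of $f$ as an arrow of $\UU_0$. So the canonical map is an isomorphism of families, and in particular an equivalence.
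\end{proof}

\section{Inductive families}\label{sec:trees}

\begin{pg}\label{pg:limits}
To finish the proof of Theorem~\ref{thm:yes}, we must interpret the two kinds of tree type in $\mathcal M$. For the first, we construct the family of all trees as a limit, and then pass to its well-founded part.

Consider a chain $X_0 \leftarrow X_1 \leftarrow \cdots$ of groupoids whose codes and trackers can be computed from the index $k$. Its \emph{limit} has as objects and arrows the strictly compatible sequences which are tracked as functions of $k$, realized by their trackers. This is just the usual limit, formed in the extensional type theory of assemblies. Limits of chains of families are formed fibrewise. As in Proposition~\ref{prop:closure}(3), a limit of locally modest groupoids is locally modest, and a limit of tiny ones is tiny.

Reindexing preserves these limits. So does $\Pi(B,-)$, by interchange of arguments; and so does $\Sigma(A,-)$, since a compatible sequence has a constant first component. For the same two reasons, $\Fam$ preserves them. The chains below are obtained by iterating these operations, so by uniformity their codes and trackers are given by primitive recursion.
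\end{pg}

\begin{pg}\label{pg:trees}
Put $\Sig(X) \defeq \Fam(\Fam(X))$. A \emph{coalgebra} is a groupoid $K$ with a functor $K \to \Sig(K)$. This amounts to a type $A$ of $\mathcal M$ in context $K$, a type $B$ in context $K.A$, and a functor $r \colon K.A.B \to K$, where we now omit $\El$ from the notation. The data for a tree type in context $\Gamma$ give a coalgebra with $K = \Gamma.I$, and a substitution $\Gamma' \to \Gamma$ gives a morphism of coalgebras.

A coalgebra determines an operation $F(X) \defeq \Sigma(A,\Pi(B,r^*X))$ on families over $K$. Let $M$ be the limit of the chain $1 \leftarrow F(1) \leftarrow F^2(1) \leftarrow \cdots$. By \S\ref{pg:limits} we have an isomorphism $\node \colon F(M) \to M$.

Call a full subfamily $X \subseteq M$ \emph{replete} if $K.X$ is a union of components of $K.M$. In this case $F(X)$ is the full subfamily of $F(M)$ on those $(a,f)$ for which $f$ takes its values in $X$, with the same realizers. It is again replete, because an arrow $(i,a,f) \to (i',a',f')$ connects each $f'(b')$ to some $f(b)$ in $K.M$. So we may define an increasing sequence of replete subfamilies by
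\[
T_0 \defeq \emptyset, \qquad T_{\alpha+1} \defeq \node(F(T_\alpha)), \qquad T_\lambda \defeq \textstyle\bigcup_{\alpha<\lambda} T_\alpha .
\]
It is eventually constant, with value $T_K$ say, and $\node$ restricts to an isomorphism $F(T_K) \cong T_K$.

By Proposition~\ref{prop:closure}, the family $T_K$ is locally modest, and is tiny if $A$ takes values in $\UU_0$. Furthermore, a morphism of coalgebras $g \colon K' \to K$ satisfies $F'(g^*X) = g^*F(X)$, by stability of $\Sigma$ and $\Pi$. Each stage of the construction therefore commutes with $g^*$, so that $T_{K'} = g^*T_K$, with the same constructor.
\end{pg}

\begin{Prop}\label{prop:rec}
Let $C$ be a family over $K.T_K$, and let $d$ be a section as in the premiss of $T$-\textup{\textsc{elim}}. Then there is a unique section $e$ of $C$ such that
\[
e(i,\node(a,f)) = d\big(i,a,f,\lambda b.\, e(r(i,a,b),fb)\big)
\]
as sections over $K.F(T_K)$.
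\end{Prop}

\begin{proof}
If $e$ is a section of $C$ over $K.T_\alpha$, then the right-hand side, interpreted in $\mathcal G$, defines a section $\Phi(e)$ over $K.T_{\alpha+1}$. The operation $\Phi$ commutes with restriction. Since all the $T_\alpha$ inherit their realizers and codes from $M$, uniformity gives one $\varphi \in \Lambda$, independent of $\alpha$, which takes a tracker of $e$ to a tracker of $\Phi(e)$. Choose $\varepsilon \in \Lambda$ with $\varphi\varepsilon = \varepsilon$.

Call a section $e$ over $K.T_\alpha$ a \emph{solution} if $\Phi(e)$ restricts to $e$; then restrictions of solutions are solutions. We show by induction that there is a unique solution $e_\alpha$ over $K.T_\alpha$, and that $\varepsilon$ tracks it. For $\alpha = 0$ this is trivial. At a successor, any solution must be $\Phi$ of its restriction, and hence must be $\Phi(e_\alpha)$. This is indeed a solution, since it restricts to $e_\alpha$, and it is tracked by $\varphi\varepsilon = \varepsilon$. At a limit, the earlier solutions are compatible by uniqueness. Each component of $K.T_\lambda$ lies in some earlier $K.T_\alpha$, so their union is functorial. It is tracked by $\varepsilon$, and is the unique solution. Taking $\alpha$ large enough gives the result.
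\end{proof}

\begin{Prop}\label{prop:trees}
$\mathcal M$ has tree types satisfying the size rules of \S\ref{pg:cic}.
\end{Prop}

\begin{proof}
We must name $T_K$ by a functor into $\UU$ in a way that ignores the size of the index type. Let $\Delta$ be the limit of the chain $1 \leftarrow \Sig(1) \leftarrow \Sig^2(1) \leftarrow \cdots$. It is locally modest. Since $\Sig$ preserves this limit, $\Delta$ is the terminal coalgebra: the unique morphism $u_K \colon K \to \Delta$ has as its $k$th component the $k$-fold unfolding $K \to \Sig^k(1)$. By \S\ref{pg:trees} we have $T_K = u_K^*T_\Delta$.

Fix $1 \leqslant n \leqslant \omega$. Say that the object of $1$ has \emph{level $n$}; that an object $(a,b)$ of $\Fam^{k+1}(1)$ has level $n$ if $a \in \UU_n$ and every $b(x)$ has level $n$; and that an object $\delta = (\delta_k)$ of $\Delta$ has level $n$ if every $\delta_k$ does. This property is constant on components. If $\delta$ has level $n$, then each $\delta_k$ is $n$-bounded by repeated use of Proposition~\ref{prop:bounded}. Hence so is $\delta$, whose component consists of sequences from the components $[\delta_k]$. Moreover $A(\delta)$ and each $B(\delta,a)$ then lie in $\UU_n$, and each $r(\delta,a,b)$ again has level $n$. So induction on $k$ gives $F^k(1)(\delta) \in \mathcal V_n$, and it follows that $T_\Delta(\delta) \in \mathcal V_n$.

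Every object of $\Delta$ has level $\omega$, so Proposition~\ref{prop:classify} provides $\tau \colon \Delta \to \UU$ with $\tau^*\El \cong T_\Delta$. We interpret the tree type by $\tau \circ u_K$. This type and the isomorphism of its family with $T_K$ are stable under substitution, by uniqueness of $u_K$. Across this isomorphism we carry the constructor $\node$ and the eliminator of Proposition~\ref{prop:rec}, the latter being stable under substitution by its uniqueness.

If $n \geqslant 1$ and $A$ and $B$ take values in $\UU_n$, then each $u_K(i)$ has level $n$, and $\tau(u_K(i)) \in \UU_n$ by Proposition~\ref{prop:classify}(2). If $A$ takes values in $\UU_0$, then $T_\Delta(u_K(i)) = T_K(i)$ is tiny, and $\tau(u_K(i)) \in \UU_0$ by Proposition~\ref{prop:classify}(1).
\end{proof}

\begin{Prop}\label{prop:weak}
$\mathcal M$ has weak tree types.
\end{Prop}

\begin{proof}
We work inside $\mathcal M$ and use the impredicative encoding of Awodey, Frey and Speight~\cite{AFS}. By $\U_0$-\textsc{reflection}, every equation we prove between elements of a type in $\U_0$ holds judgementally. An \emph{algebra} is a family $X : I \to \U_0$ with an operation
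\[
\xi : \Pi i : I.\ \Pi a : A(i).\ \big(\Pi b.\, X(r(i,a,b))\big) \to X(i),
\]
and a \emph{homomorphism} $h \colon (X,\xi) \to (Y,\upsilon)$ is a family of maps such that $h(\xi(i,a,f))$ equals $\upsilon(i,a,h \circ f)$ for all $i$, $a$ and $f$. Let $T^w(i)$ be the type of functions $t$ which assign to each algebra $X$ an element $t_X : X(i)$, together with a proof that $h(t_X)$ equals $t_Y$ for every homomorphism $h \colon X \to Y$. It lies in $\U_0$ by $\Pi$-\textsc{small}, and the proof component is unique. The formula
\[
\node(a,f)_X \defeq \xi\big(i,a,\lambda b.\, (fb)_X\big)
\]
respects homomorphisms, because each $fb$ does. So $T^w$ is an algebra, and each map $t \mapsto t_X$ is a homomorphism. Applying the condition on $t$ to this homomorphism gives $(t_{T^w})_X \equiv t_X$ for all $X$, whence $t_{T^w} \equiv t$.

Now let $C$ and $d$ be as in $T$-\textsc{elim}, with $C$ valued in $\U_0$. Then $\node$ and $d$ make $E(i) \defeq \Sigma t : T^w(i).\, C(i,t)$ an algebra, for which the first projection is a homomorphism. Hence the first component of $t_E$ is $t_{T^w} \equiv t$, and we may take $\mathsf{rec}_d(i,t) : C(i,t)$ to be its second component. The computation rule follows from the definition of $\node(a,f)_E$. All of this is stable under substitution, being defined by terms of $\mathcal M$.
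\end{proof}

By Propositions~\ref{prop:model}, \ref{prop:ua}, \ref{prop:trees} and~\ref{prop:weak}, $\mathcal M$ is a model of $\CIC$ with function extensionality and a univalent $\U_0$, in which $\mathsf 0$ has no closed term. This completes the proof of Theorem~\ref{thm:yes}.

\begin{pg}
We close with some remarks on the scope of these results. Theorem~\ref{thm:no} is a derivation from a few basic rules, and so applies to any system containing them, Rocq in its default configuration included. Theorem~\ref{thm:yes} is about the calculus of Section~\ref{sec:theory}. We have not treated the further features of the implementation, such as untyped conversion, the guard condition for fixed points, nested and coinductive definitions, or strict propositions.

Together the two theorems say exactly which universes may be univalent when identity types are small: the lowest, and no other. They leave open how much homotopy theory the lowest universe can hold. In our model every type in $\U_0$ satisfies UIP, and we do not know whether small identity types are compatible with a univalent $\U_0$ containing a circle. A model of that kind would need modest structure in higher dimensions. Proposition~\ref{prop:classify} relies on little more than the decomposition of a base into connected components, and so may still be of use there.
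\end{pg}

\begin{thebibliography}{99}

\bibitem{Agw} A.~Agwu, \emph{A model of type theory in groupoid assemblies}, arXiv:2507.16062, 2025.

\bibitem{AFS} S.~Awodey, J.~Frey and S.~Speight, \emph{Impredicative encodings of (higher) inductive types}, in Logic in Computer Science (LICS 2018), ACM, 2018.

\bibitem{Lib} A.~Bauer, J.~Gross, P.~L.~Lumsdaine, M.~Shulman, M.~Sozeau and B.~Spitters, \emph{The HoTT library: a formalization of homotopy type theory in Coq}, in Certified Programs and Proofs (CPP 2017), ACM, 2017; arXiv:1610.04591.

\bibitem{vdB} B.~van den Berg, \emph{Univalent polymorphism}, Annals of Pure and Applied Logic \textbf{171} (2020).

\bibitem{BCDE} M.~Bezem, T.~Coquand, P.~Dybjer and M.~H.~Escard\'o, \emph{There are more groups in the next universe}, arXiv:2612.44753, 2026.

\bibitem{Coq} T.~Coquand, \emph{An analysis of Girard's paradox}, in Logic in Computer Science (LICS 1986), IEEE, 1986.

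\bibitem{HSp} H.~Herbelin and A.~Spiwack, \emph{The rooster and the syntactic bracket}, in Types for Proofs and Programs (TYPES 2013), LIPIcs, 2014; arXiv:1309.5767.

\bibitem{Hof} M.~Hofmann, \emph{Syntax and semantics of dependent types}, in Semantics and Logics of Computation, Cambridge University Press, 1997.

\bibitem{HS} M.~Hofmann and T.~Streicher, \emph{The groupoid interpretation of type theory}, in Twenty-Five Years of Constructive Type Theory, Oxford University Press, 1998.

\bibitem{Joh} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem{dJE} T.~de Jong and M.~H.~Escard\'o, \emph{On small types in univalent foundations}, Logical Methods in Computer Science \textbf{19}(2) (2023).

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, Journal of the European Mathematical Society \textbf{23} (2021).

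\bibitem{LW} P.~L.~Lumsdaine and M.~A.~Warren, \emph{The local universes model: an overlooked coherence construction for dependent type theories}, ACM Transactions on Computational Logic \textbf{16} (2015).

\bibitem{Luo} Z.~Luo, \emph{Computation and Reasoning: A Type Theory for Computer Science}, Oxford University Press, 1994.

\bibitem{PM} C.~Paulin-Mohring, \emph{Inductive definitions in the system Coq: rules and properties}, in Typed Lambda Calculi and Applications, LNCS 664, Springer, 1993.

\bibitem{PS} K.~Petersson and D.~Synek, \emph{A set constructor for inductive sets in Martin-L\"of's type theory}, in Category Theory and Computer Science, LNCS 389, Springer, 1989.

\bibitem{Rey} J.~C.~Reynolds, \emph{Polymorphism is not set-theoretic}, in Semantics of Data Types, LNCS 173, Springer, 1984.

\bibitem{Shu} M.~Shulman, \emph{Idempotents in intensional type theory}, Logical Methods in Computer Science \textbf{12}(3) (2016).

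\bibitem{Spe} S.~Speight, \emph{Groupoidal realizability for intensional type theory}, arXiv:2405.19095, 2024.

\bibitem{Uem} T.~Uemura, \emph{Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing}, arXiv:1803.06649, 2018.

\bibitem{Book} The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
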